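# Universal birational invariants in all degrees, and the zeroth 𝔸¹-homology of open varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimizu proved that zeroth $\mathbb A^1$-homology is the universal additive birational invariant of smooth proper varieties, and that it is free on $R$-equivalence classes. We extend this in two directions. In characteristic zero, we compute the full mapping spaces of the birational localization, and hence the universal derived birational invariant. Over any perfect field, we give a cycle-theoretic formula for the oriented zeroth $\mathbb A^1$-homology of every open subvariety of a smooth proper variety. Over $\mathbb C$, this determines the integral group $\mathbf H_0^{\mathbb A^1}(X)(\mathbb C)$ for every smooth variety $X$.

## 1. Introduction

Let $\mathcal V$ be the category of smooth connected separated varieties over a field $k$, and let $\mathcal P\subset\mathcal V$ be the full subcategory of proper ones. Write $\mathbf C(X)$ for Morel's $\mathbb A^1$-chain complex and $\mathbf H_i(X)$ for its homology sheaves.

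### Previous results

For $Y\in\mathcal P$, Asok and Morel [AM] constructed a birational sheaf $\pi_0^b(Y)$ whose value on a function field $K$ is $Y(K)/R$. Assuming resolution of singularities, Shimizu [Sh] proved
$$\mathbf H_0(Y)\cong\mathbb Z[\pi_0^b(Y)].\tag{1.1}$$
Shimizu's main theorem follows: every functor from $\mathcal P$ to a preadditive category that inverts birational morphisms factors uniquely through $\mathbf H_0$. The proof rests on the theorem of Kahn and Sujatha [KS2] that $\operatorname{Hom}(X,Y)=Y(k(X))/R$ in the ordinary birational localization of $\mathcal V$.

Koizumi [Ko] proved (1.1) over every field. Maity [Ma] extended it, over perfect fields, to singular proper schemes and their motivic colimits. For the $\infty$-categorical localization, Cisinski and Kahn [CK] identified $\pi_0$ of the mapping spaces. Maity expressed the first nonzero birational homotopy sheaf of an $\mathbb A^1$-connected space in terms of its $\mathbb A^1$-homotopy sheaves.

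These geometric descriptions are confined to degree zero and to proper objects. For open $X$, [Sh, Theorem 3] asserts an epimorphism $\mathbb Z[\pi_0^b(X)]\to\mathbf H_0(X)$. This fails for $X=\mathbb G_m$, where the two sheaves are $\mathbb Z$ and $\mathbb Z\oplus\mathbf K_1^{MW}$.

### The universal invariant in all degrees

For a scheme $Y$ over a field $K$, let $S(Y)$ be the simplicial set whose $n$-simplices are the rational maps $\Delta^n_K\dashrightarrow Y$ defined at all the vertices. Thus $\pi_0S(Y)=Y(K)/R$.

Write $[b^{-1}]$ for $\infty$-categorical localization at the birational morphisms. Fix a commutative ring $\Lambda$. Call a complex of Nisnevich sheaves *birational* if its hypercohomology inverts birational morphisms. Let $\mathbf C^b(Y)$ be the universal birational complex of $\Lambda$-modules under $\mathbf C(Y)\otimes\Lambda$.

**Theorem A.** *Let $k$ have characteristic zero, and let $X\in\mathcal V$ and $Y\in\mathcal P$.*

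1. *The functor $\mathcal P[b^{-1}]\to\mathcal V[b^{-1}]$ is an equivalence, and, naturally in $Y$,*
$$\operatorname{Map}_{\mathcal V[b^{-1}]}(X,Y)\simeq S(Y_{k(X)}).$$
2. *There are equivalences*
$$R\operatorname{Hom}(\mathbf C^b(X),\mathbf C^b(Y))\simeq R\Gamma(X,\mathbf C^b(Y))\simeq\Lambda[S(Y_{k(X)})].$$
3. *Let $\mathcal A$ be an $\infty$-category enriched in $D(\Lambda)$, for example a dg category. Every functor $\mathcal P\to\mathcal A$ that inverts birational morphisms factors through a $\Lambda$-linear functor on the full subcategory spanned by the $\mathbf C^b(Y)$. The space of such factorizations is contractible.*

The main content is the formula in (1). By (2), $H_0\mathbf C^b(Y)=\mathbf H_0(Y;\Lambda)$. Shimizu's main theorem for $\mathcal P$ is therefore the case of (3) in which $\mathcal A$ is an ordinary category. The complexes $\mathbf C^b(Y)$ can have homology in every nonnegative degree (Example 2.5), so $\mathbf H_0$ itself does not have the stronger universal property.

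### Open varieties

Let $k$ be perfect and let $M$ be a strictly $\mathbb A^1$-invariant sheaf. A section $\nu$ of the contraction $M_{-1}$ over $U$ is a map $\mathbb G_{m,U}\to M$ with $\nu(1)=0$. Call $M$ *oriented* if every such $\nu$ is a homomorphism. Every $M$ has a largest oriented quotient $M^{\rm or}$; see §3.

Let $X$ be dense and open in $Y\in\mathcal P$, and let $K/k$ be finitely generated. Put
$$Q_K=\operatorname{Cor}(\Delta_K^\bullet,Y)/\operatorname{Cor}(\Delta_K^\bullet,X),\qquad \Sigma_K=\mathbb Z[Y(\Delta_K^\bullet)].$$
The first is the relative Suslin complex. Taking graphs gives a map $\Sigma_K\to Q_K$. For $L/K$ finite, a morphism $f:\mathbb P^1_L\to Y$ induces a map
$$f_*:L^\times=H_1^{\rm Sus}(\mathbb P^1_L)\longrightarrow H_1(Q_K).$$

**Theorem B.** *Let $k$ be any perfect field.*

1. *There is a natural isomorphism*
$$\mathbf H_0(X)^{\rm or}(K)\cong\operatorname{coker}\Big(\bigoplus_{L,f}L^\times\longrightarrow H_1\operatorname{Cone}(\Sigma_K\to Q_K)\Big).$$
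*In particular, there is an exact sequence*
$$H_1(\Sigma_K)\oplus\bigoplus_{L,f}L^\times\to H_1(Q_K)\to\mathbf H_0(X)^{\rm or}(K)\to\mathbb Z[Y(K)/R]\to0.$$
2. *If $k$ is algebraically closed, then $\mathbf H_0(X)(k)=\mathbf H_0(X)^{\rm or}(k)$.*
3. *If $-1$ is a sum of squares in $k$, the kernel of $\mathbf H_0(X)\to\mathbf H_0(X)^{\rm or}$ is killed by the order $e$ of $1$ in the Witt ring of $k$.*

Here $e$ is a power of $2$. It equals $2$ if $-1$ is a square, and it divides $4$ in positive characteristic. For $X=Y$, the sheaf $\mathbf H_0(X)$ is oriented and the formula reduces to (1.1). In characteristic zero, Theorem B applies to every smooth variety.

Theorem A uses resolution of singularities, as Shimizu's main theorem does. Theorem B needs only the given smooth compactification. We do not determine the kernel of $\mathbf H_0\to\mathbf H_0^{\rm or}$ in general.

## 2. Proof of Theorem A

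### 2.1 Birational invariance of $S$

Fix a field $K$ of characteristic zero. A *tower* is a composite of blow-ups along smooth, irreducible, nowhere dense centres.

Let $\mathcal R$ be the category of smooth $K$-varieties $P$ such that every finite subset of $P(K)$ lies in an open subvariety isomorphic to a nonempty open subset of an affine space. Morphisms are all $K$-morphisms.

**Lemma 2.1.** *For $P\in\mathcal R$, the space $S(P)$ is contractible. Projective bundles and towers over $P$ belong to $\mathcal R$.*

*Proof.* In the simplicial ring $S(\mathbb A^1)$, an edge joins $0$ to $1$. So its module $S(\mathbb A^m)$ is a contractible Kan complex. For a nonempty open $V\subset\mathbb A^m$, the complex $S(V)$ is the full subcomplex on the nonempty vertex set $V(K)$. Filling $\partial\Delta^n$ for $n\ge1$ adds no vertices, so $S(V)$ is contractible too. Every finite subcomplex of $S(P)$ lies in such an $S(V)$. This proves the first assertion.

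For projective bundles, trivialize the bundle near the given points and remove a hyperplane that avoids them.

For blow-ups we use Gromov's projection argument [Gr, §3.5]. Let $w_i$ be finitely many rational points of $\operatorname{Bl}_ZP$, with images $p_i$. We may assume that $P\subset\mathbb A^m$ is open and that $d=\dim Z\le m-2$. Let $\bar Z$ be the closure of $Z$ in $\mathbb A^m$. A general linear projection $\pi:\mathbb A^m\to\mathbb A^{d+1}$ has these properties:

- It is finite on $\bar Z$.
- $\pi^{-1}(\pi p_i)\cap\bar Z\subset\{p_i\}$.
- If $p_i\in Z$, it is bijective on the span of $T_{p_i}Z$ and the normal direction $w_i$.

Indeed, each condition asks $\mathbb P(\ker\pi)\cong\mathbb P^{m-d-2}$ to avoid a subset of $\mathbb P^{m-1}$ of dimension at most $d$.

Hence $\bar Z\to\mathbb A^{d+1}$ is a closed immersion over an affine neighbourhood $V$ of the points $\pi p_i$. In linear coordinates $(x,y)$ with $\pi(x,y)=x$, the scheme $\bar Z$ is given over $V$ by $f(x)=0$ and $y=g(x)$. The map
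$$(x,z)\mapsto(x,g(x)+f(x)z)$$
identifies $V\times\mathbb A^{m-d-1}$ with the chart of the blow-up on which $f$ generates the ideal of the centre. By the last two properties, this chart contains every $w_i$. ∎

For a presheaf of sets $\mathcal F$ on $\mathcal R$, put $S(\mathcal F)_n=\varinjlim\mathcal F(U)$, where $U\subset\Delta^n_K$ runs through the open neighbourhoods of the set of vertices. For any map $\mathcal G\to\mathcal F$,
$$S(\mathcal G)\simeq\operatorname*{hocolim}_{P\to\mathcal F}S(\mathcal G\times_{\mathcal F}P).\tag{2.1}$$
This holds sectionwise before applying $S$, and filtered colimits and geometric realization commute with homotopy colimits.

Call $\mathcal G\subset\mathcal F$ *dense* if every map $P\to\mathcal F$ with $P\in\mathcal R$ lands in $\mathcal G$ after composition with some tower $P'\to P$. Density is preserved by pullback.

**Lemma 2.2.** *Let $W'\to W$ be the blow-up of a smooth $K$-scheme along a smooth nowhere dense centre $Z$. Given $\mathcal F\to W$, put $\mathcal F'=\mathcal F\times_WW'$. Then $\mathcal F'\to\mathcal F$ factors through a dense subpresheaf $\mathcal F^\flat$ such that $S(\mathcal F')\to S(\mathcal F^\flat)$ is an equivalence.*

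*Proof.* Let $E$ be the exceptional divisor, and let $\mathcal F_Z$ and $\mathcal F_E$ be the pullbacks of $\mathcal F$. Put
$$\mathcal F^\flat=\mathcal F'\amalg_{\mathcal F_E}\mathcal F_Z.$$
A map $P\to W$ that does not factor through $Z$ has at most one lift to $W'$. So $\mathcal F^\flat\to\mathcal F$ is injective. Its image is dense, by Hironaka's principalization of the pullback of the ideal of $Z$.

The pullback of $\mathcal F_E\to\mathcal F_Z$ to any $P$ is a projective bundle. By Lemma 2.1 and (2.1), $S(\mathcal F_E)\to S(\mathcal F_Z)$ is an equivalence. The map $S(\mathcal F')\to S(\mathcal F^\flat)$ is its pushout along a monomorphism, so it is an equivalence too. ∎

**Proposition 2.3.** *If $\mathcal G\subset\mathcal F$ is dense, then $S(\mathcal G)\to S(\mathcal F)$ is an equivalence.*

*Proof.* We prove by induction on $n$ that all these maps are $n$-connected, meaning that their homotopy fibres are $(n-1)$-connected. Such maps are closed under homotopy colimits. By (2.1), it therefore suffices at each stage to treat $\mathcal F=P\in\mathcal R$, and to show that $S(\mathcal G)$ is $(n-1)$-connected.

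Choose a tower $P_m\to\dots\to P_0=P$ that lands in $\mathcal G$, and put $\mathcal G_i=\mathcal G\times_PP_i$. Then $S(\mathcal G_m)=S(P_m)$ is contractible. In particular $S(\mathcal G)$ is nonempty, which is the case $n=0$.

Assume the assertion for $n$. By Lemma 2.2, each $S(\mathcal G_{i+1})\to S(\mathcal G_i)$ is $n$-connected. Thus $S(\mathcal G)$ receives an $n$-connected map from a contractible space, and so it is $n$-connected. This is the assertion for $n+1$. ∎

**Corollary 2.4.** *For any extension $K/k$, the functor $Y\mapsto S(Y_K)$ inverts birational morphisms in $\mathcal P$.*

*Proof.* It inverts towers by Lemma 2.2 and Proposition 2.3. Given a birational morphism $f$, elimination of indeterminacy gives birational morphisms $g,h$ such that $fg$ and $gh$ are towers. Now apply two-out-of-six. ∎

### 2.2 The mapping spaces

The first step adapts the compactification argument of [KS1]. By Nagata and Hironaka, the smooth compactifications $\bar U$ of $U\in\mathcal V$ form a cofiltered system, and
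$$\operatorname{Hom}(U,Y)=\varinjlim_{\bar U}\operatorname{Hom}(\bar U,Y)\qquad(Y\in\mathcal P).\tag{2.2}$$
Hence the left Kan extension of a presheaf of spaces $\mathcal F$ from $\mathcal P$ to $\mathcal V$ is $U\mapsto\varinjlim\mathcal F(\bar U)$. If $\mathcal F$ inverts birational morphisms, so does this extension.

Restriction is conservative on birational presheaves, since compactifications exist. So restriction and Kan extension are inverse equivalences on birational presheaves. Therefore $\mathcal P[b^{-1}]\to\mathcal V[b^{-1}]$ is fully faithful. It is also essentially surjective. Write $\operatorname{Map}$ for mapping spaces in either localization.

Fix $X\in\mathcal V$ and put $K=k(X)$. For a presheaf of spaces $\mathcal F$ on $\mathcal V$, set
$$S_X(\mathcal F)=\operatorname*{colim}_{[n]\in\Delta^{op}}\varinjlim_U\mathcal F(U),$$
where $U\subset X\times\Delta^n$ runs through the open sets containing the vertices of the generic fibre. Then $S_X(Y)=S(Y_K)$.

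By Colliot-Thélène's lemma [KS2, Appendix A], the projections $X\times\mathbb A^n\to X$ become invertible when birational morphisms are inverted. So $S_X(\mathcal F)\simeq\mathcal F(X)$ for birational $\mathcal F$. We obtain a natural map
$$\theta_Y:S(Y_K)=S_X(Y)\longrightarrow S_X(\operatorname{Map}(-,Y))\simeq\operatorname{Map}(X,Y).$$

Regard $\theta$ as a map of covariant functors of $Y\in\mathcal P$. Call such a functor *local* if it inverts birational morphisms. By (2.2), $\theta$ is an iterated colimit of maps
$$\operatorname{Hom}(\bar U,-)\to\operatorname{Map}(\bar U,-),\qquad\bar U\in\mathcal P.$$
By Yoneda's lemma, each of these induces an equivalence on mapping spaces into any local functor. Hence so does $\theta$. Its target is local, and its source is local by Corollary 2.4. So $\theta$ is an equivalence, which proves (1).

Birational complexes are the same as $D(\Lambda)$-valued presheaves on $\mathcal V[b^{-1}]$. Indeed, extend such a presheaf to disconnected schemes by products. It is $\mathbb A^1$-invariant by Colliot-Thélène's lemma. It satisfies Nisnevich excision because the generic points of a distinguished square form a pushout along an injection (compare [CK, Ma]).

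Yoneda's lemma now gives $\mathbf C^b(Y)=\Lambda[\operatorname{Map}(-,Y)]$, and (2) follows from (1).

Consequently, the category spanned by the $\mathbf C^b(Y)$ is obtained from $\mathcal P[b^{-1}]$ by applying $\Lambda$-chains to the mapping spaces. This change of enrichment is left adjoint to the underlying $\infty$-category functor [GH]. Together with the universal property of localization, this proves (3). ∎

**Example 2.5.** Let $Y\to T$ be a smooth projective complex elliptic surface, over a curve of positive genus, with a fibre that is a triangle of lines. A suitable base change of the Hesse pencil is an example. Then $S(Y)=\coprod_tS(Y_t)$. The triangle contributes three contractible complexes glued in a cycle, hence a circle. Since $S$ preserves products, $S(Y^n)$ has a component equivalent to $(S^1)^n$. Thus $H_n\mathbf C^b(Y^n)\ne0$ for every $n$, provided $\Lambda\neq0$.

## 3. Preliminaries for Theorem B

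From now on $k$ is perfect. A *field* is a finitely generated extension of $k$. A *DVR* is the local ring of a smooth variety at a point of codimension one. Presheaves are extended to essentially smooth schemes by colimits.

Let $\mathbf{HI}$ be the abelian category of strictly $\mathbb A^1$-invariant sheaves. The complex $\mathbf C(W)$ is connective, and
$$H^i(W,M)=\operatorname{Hom}(\mathbf C(W),M[i])$$
for $M\in\mathbf{HI}$ [Mo1]. We use the following standard facts.

**(F1) Gersten resolution** [CHK, Mo1]. The cohomology of $M\in\mathbf{HI}$, with or without supports, is computed by the Cousin complex with terms $\bigoplus_{w\in W^{(i)}}H^i_w(M)$. Higher cohomology vanishes on local schemes, and on semilocal schemes if $k$ is infinite. In particular $M$ is *unramified*: for connected $W$, we have $M(W)=\bigcap_{w\in W^{(1)}}M(\mathcal O_w)$ inside $M(k(W))$. Also, $\mathbf H_i(W,W\setminus Z)=0$ for $i<\operatorname{codim}Z$.

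**(F2) Contraction and purity** [Mo2, MV]. Contraction is exact on $\mathbf{HI}$, and
$$H^1(\mathbb P^1_U,M)=H^1(U,M)\oplus M_{-1}(U),$$
where $\nu$ corresponds to the Čech cocycle $\nu(t)$. If $Z\subset W$ is smooth of codimension $c$ with trivialized normal bundle, then $\mathbf C(W,W\setminus Z)\simeq\mathbf C(\mathbb G_m^{\wedge c}\wedge Z_+)[c]$. Chains of pointed spaces are reduced.

**(F3) Blow-ups** [MV, §3, 2.29–2.30]. A smooth blow-up square gives a Mayer–Vietoris sequence. So an $M$-torsor on the blow-up of a surface at a closed point descends if it is trivial on the exceptional curve.

**(F4) Birational sheaves** [Ko]. Birational abelian sheaves belong to $\mathbf{HI}$ and have zero contraction. Formula (1.1) holds.

**(F5) Unramified data** [Mo2, Theorem 2.11]. An unramified sheaf of sets $G$ amounts to a functor on fields, subsets $G(O)\subset G(\operatorname{Frac}O)$ for DVRs $O$, and specialization maps $G(O)\to G(\kappa_O)$, subject to three conditions.

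1. The data are functorial for inclusions of fields and DVRs. If $O\subset O'$ is generically separable, with ramification index one and the same residue field, then $G(O)$ is the preimage of $G(O')$ in $G(\operatorname{Frac}O)$.
2. Every element of $G(k(U))$ lies in $G(\mathcal O_u)$ for almost all $u\in U^{(1)}$.
3. Let $W$ be local of dimension two, and let $a\in\bigcap_{w\in W^{(1)}}G(\mathcal O_w)$. The specialization of $a$ to any regular curve $D\subset W$ lies in $G(\mathcal O(D))$. Its further specialization to the closed point is independent of $D$.

A morphism from any presheaf to an unramified sheaf can likewise be defined on fields, provided it respects field extensions, DVRs and specialization. The reason is that a morphism of smooth varieties is generically a dominant morphism followed by inclusions of smooth divisors.

### Orientations and transfers

For $M\in\mathbf{HI}$, let $J(M)$ be the sum of the images of the maps $\mathbf H_0(\mathbb G_m^2\times U)\to M$ defined by the sections
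$$\nu(uv)-\nu(u)-\nu(v),\qquad\nu\in M_{-1}(U).$$
By exactness of contraction, $M^{\rm or}=M/J(M)$ is the largest oriented quotient of $M$. If $M\to M'$ is surjective on contractions, then $M'/\operatorname{im}J(M)$ is oriented. So in that case $J(M)\to J(M')$ is surjective.

Let $M\to M^{\rm tr}$ be the universal map to a homotopy invariant sheaf with transfers. Then $\mathbf H_0(W)^{\rm tr}$ is the zeroth Suslin homology sheaf $h_0(W)$ [MVW, Lectures 13–14].

Homotopy invariant sheaves with transfers are oriented, since $[uv]+[1]=[u]+[v]$ in $h_0(\mathbb G_m)$. This gives a natural map $M^{\rm or}\to M^{\rm tr}$. Both functors are right exact.

## 4. Torsors on a proper variety

**Proposition 4.1.** *Let $Y\in\mathcal P$ and $M\in\mathbf{HI}$. Let $T$ be an $M$-torsor on $Y$ that is trivial along every $\mathbb P^1_F\to Y$, for every field $F$. Let $\tau:\mathbf H_1(Y)\to M$ be the induced map. Then $\mathbf H_1(Y)(F)$ and $H_1(\Sigma_F)$ have the same image in $M(F)$.*

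The proof follows the pattern of the construction of $\pi_0^b$ in [AM], applied to the total space of the torsor.

*Proof.* View $T$ as a sheaf over $Y$. Then $T(\Delta_F^\bullet)\to Y(\Delta_F^\bullet)$ is a principal $M(F)$-covering, and $H_1(\Sigma_F)\to M(F)$ is its monodromy.

For $t,t'\in T(F)$, write $t\sim t'$ if they lie in the same component of $T(\Delta_F^\bullet)$. The image $\operatorname{Hol}(F)$ of the monodromy is generated by those $m$ for which $t+m\sim t$ for some $t$. By the hypothesis and $\mathbb A^1$-invariance of $M$, every $\mathbb A^1_F\to T$ extends to $\mathbb P^1_F$.

*Step 1: surfaces.* Let $W$ be $\mathbb P^1_O$ for a DVR $O$, or the spectrum of a two-dimensional local ring of a smooth variety. Let $\kappa$ be the residue field of $O$ or of $W$, respectively. A rational map $W\dashrightarrow Y$ becomes a morphism on a sequence $W'\to W$ of point blow-ups.

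We claim that this morphism lifts to a map $\sigma:W'\to T$. By (F3), the pulled-back torsor descends along the last blow-up. The descended torsor is still trivial along every map from a projective line, since such a map either lifts or factors through the centre. By induction, the torsor descends to $W$. It is trivial there, by (F1) in the local case, and in the other case because
$$H^1(\mathbb P^1_O,M)=M_{-1}(O)\subset M_{-1}(\operatorname{Frac}O).$$

Moreover, any two $\kappa$-points of the closed fibre of $W'$ are joined by a chain of maps $\mathbb P^1_\kappa\to W'$. This follows by induction on the number of blow-ups. A chain lifts with gaps only over a $\kappa$-rational centre, and the exceptional curve fills those gaps.

*Step 2: specialization.* Let $O$ be a DVR with fraction field $F$. We claim that if $t\in T(O)$ and $t\sim t'$ in $T(F)$, then $t'\in T(O)$ and the specializations of $t$ and $t'$ are equivalent.

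We may assume that $t=g(0)$ and $t'=g(1)$ for some $g\in T(\mathbb P^1_F)$. By Step 1, $g=\sigma+m$ with $m\in M(\mathbb P^1_F)=M(F)$. The sections $0$ and $1$ lift to $W'$, and evaluation at $0$ shows that $m\in M(O)$. So $g$ extends to $W'$. The last assertion of Step 1 now proves the claim.

*Step 3: removing the monodromy.* Suppose that $t+m\sim t$. Since $Y$ is proper and $H^1(O,M)=0$, we can translate $t$ into $T(O)$ by an element of $M(F)$. By Step 2, $m$ lies in $M(O)$ and specializes into $\operatorname{Hol}(\kappa)$.

Thus $U\mapsto\operatorname{Hol}(k(U))$ is a birational subsheaf of $M$. It belongs to $\mathbf{HI}$ by (F4). After dividing by it, we may assume that $\operatorname{Hol}=0$, and we must show that $\tau=0$.

*Step 4: a quotient sheaf.* Put $\bar T(F)=T(F)/{\sim}$ and $\bar T(O)=T(O)/{\sim}$. Step 2 provides specialization maps. We check the conditions of (F5).

Condition 2 is clear. Condition 1 follows from the same condition for $M$, because $T(O)$ is saturated for $\sim$ and every element of $T(F)$ is a translate of one in $T(O)$.

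For condition 3, represent $a$ by $t\in T(k(W))$ and write $t=\sigma+m$ as in Step 1. Then $m$ lies in $M(\mathcal O_w)$ for every $w\in W^{(1)}$. Hence $m\in M(W)$ and $t\in T(W')$. Every regular curve in $W$ lifts to $W'$, where it meets the closed fibre in a $\kappa$-point. The values of $t$ at these points are equivalent by Step 1.

So $\bar T$ is an unramified sheaf with an $M$-action. We have equivariant maps $T\to\bar T\to\Pi:=\pi_0^b(Y)$, with trivial action on $\Pi$.

*Step 5: $\bar T$ is a torsor over $\Pi$.* Over a field, $M$ acts transitively on each fibre because paths lift, and freely because $\operatorname{Hol}=0$. By Step 2 and unramifiedness, the action is simply transitive on nonempty fibres over every smooth variety. It remains to find local sections.

Given $U\to\Pi$, let $\mathcal T$ be the sheaf on $U$ of lifts to $\bar T$. It has sections near every point of codimension at most two; in codimension two, use $\sigma$ from Step 1. So $\mathcal T$ is a torsor on an open set $U'$ whose complement has codimension at least three.

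By (F1), this torsor extends to $U$, and the extension is Zariski locally trivial. Hence every point of $U$ has a neighbourhood $V$ with $\mathcal T(V\cap U')\ne\emptyset$. Since $\bar T$ is unramified, $\mathcal T(V)=\mathcal T(V\cap U')$.

Thus $T$ is pulled back from a torsor on $\Pi$. Its class $\mathbf C(Y)\to M[1]$ therefore factors through $\mathbb Z[\Pi]$. That sheaf is $\mathbb A^1$-local and concentrated in degree zero, so $\tau=0$. ∎

## 5. Transfers after one $\mathbb G_m$-suspension

For smooth $B$, put $A_B=\mathbf H_0(\mathbb G_m\wedge B_+)$. Then
$$\operatorname{Hom}(A_B,M)=M_{-1}(B),\qquad A_B^{\rm tr}=h_0(\mathbb G_m\times B)/h_0(1\times B).$$

**Theorem 5.1.** *For every smooth affine $B$, the map $A_B^{\rm or}\to A_B^{\rm tr}$ is an isomorphism.*

This is an integral, oriented analogue of the weight-one conjecture of Bachmann and Yakerson [BY]. Related comparisons appear in [Ba, Fe, ABH]; we do not use them. Our proof combines Bass–Tate residues with smooth moduli of finite local complete intersections, a device taken from [EHKSY].

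Fix an oriented $M$. By Yoneda's lemma, it suffices to prove that
$$\operatorname{Hom}_{\mathbf{HI}}(A_B^{\rm tr},M)\longrightarrow M_{-1}(B)\tag{5.1}$$
is bijective.

### 5.1 Classes supported on divisors

Let $D\subset W$ be a smooth divisor with equation $f$. Purity gives an isomorphism $M_{-1}(D)\cong H^1_D(W,M)$, written $\nu\mapsto\langle\nu\rangle$, such that
$$\langle\nu|_D\rangle=\partial\,\nu(f)\qquad(\nu\in M_{-1}(W)).$$
Nisnevich locally $W$ retracts onto $D$, so every section on $D$ locally extends. For a unit $u$, orientation gives $\partial\nu(uf)=\partial\nu(f)$. Hence $\langle-\rangle$ is independent of $f$. It is therefore defined for every smooth divisor, and it commutes with transverse pullback.

**Lemma 5.2.** *Let $Z\to W$ be a finite morphism of smooth schemes that is birational onto a divisor $D$, and let $\nu\in M_{-1}(Z)$. The Cousin cochain given by $\langle\nu\rangle$ at the generic points of $D$ is a cocycle.*

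*Proof.* Localize $W$ at a point of codimension two. After finitely many point blow-ups, the strict transform of $D$ is regular, and hence equals $Z$. There the cochain is a cocycle by purity.

It therefore suffices to prove the following. Let $W'\to W$ be the blow-up of a surface at a closed point $w$, with exceptional curve $E$. If $c'$ is a $1$-cocycle on $W'$, then omitting its component along $E$ gives a cocycle on $W$.

Only the condition at $w$ is in question. By excision, we may henselize at $w$. Then $W$ retracts onto $w$, because $k$ is perfect. By (F2), $[c']|_E$ is the image of $\mathcal O(-1)$ under a homomorphism $\lambda:\mathbb G_m\to M$ over $w$. Extend $\lambda$ to $W$ using the retraction.

The class $\lambda_*\mathcal O(E)$ is represented by a cocycle supported on $E$. After subtracting that cocycle, we may assume that $[c']|_E=0$. By (F3), $[c']$ then comes from $H^1(W,M)=0$. So $c'$ is the coboundary of an element of $M(k(W))$, and so is the cochain on $W$. ∎

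### 5.2 Finite families

Let $V=V_1\times V_2$, where $V_1\subset\mathbb A^1$ is dense open and $V_2$ is smooth affine. A *family* over $U$ with target $V$ is a finite locally free, local complete intersection (lci) morphism $Z\to U$, together with a map $Z\to V$. Denote the first component of that map by $x$. Call the family *simple* if $Z/U$ is étale and $x:Z\to\mathbb A^1_U$ is a closed immersion.

A family has a cycle $[Z]\in\operatorname{Cor}(U,V)$, whose formation commutes with base change.

**Lemma 5.3.** *Families of degree $d$, together with a basis of $\mathcal O_Z$, are represented by a smooth scheme $\mathcal H_d$. The total space of the universal family is smooth over $k$. The universal family is simple over a dense open subset of $\mathcal H_d$.*

*Proof.* Algebra structures on $\mathcal O^d$, together with maps to $V$, are represented by an affine scheme of finite type. The lci condition is open.

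We check smoothness by lifting over Artin local rings with algebraically closed residue field. Each component of $Z$ is locally cut out in some $\mathbb A^n$ by $n$ equations $f_i$. Any lifts of the $f_i$ define a flat lift of that component. The basis lifts, and the map to $V$ lifts because $V$ is smooth. If a section of $Z$ is also given, take it as the origin and lift the $f_i$ without constant terms. This proves both smoothness assertions.

For density, start at a geometric point. Deform the equations to $f_i+\epsilon\ell_i$ over a power series ring, where the $\ell_i$ are affine-linear forms with indeterminate coefficients. The basis and the map to $V$ lift as before.

The generic fibre is étale. Indeed, the incidence variety $\{(z,\ell):f(z)+\ell(z)=0\}$ is an affine space of dimension $n+n^2$, on which the Jacobian determinant is a nonzero polynomial. Its zero locus cannot dominate the space of all $\ell$, which has the same dimension.

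Finally, for an étale family, a small deformation of $x$ separates the geometric points. ∎

### 5.3 Injectivity of (5.1)

Put $\Gamma=\mathbb A^1\setminus\{0,1\}$, and identify it with $\mathbb G_m\setminus\{1\}$ by $u=x/(x-1)$.

Suppose that $g:A_B^{\rm tr}\to M$ vanishes on $A_B$. For a field $F$, the group $A_B^{\rm tr}(F)$ is generated by the closed points of $(\Gamma\times B)_F$. By Lemma 5.3 and unramifiedness, it suffices to show that $g$ kills the cycle of each simple family $(Z,x,b)$ over a field, with target $\Gamma\times B$.

Define
$$s(t)=g\Big[Z,\frac{t-x}{1-x},b\Big]\in M(\mathbb A^1_F\setminus x(Z)),$$
where the bracket is a cycle on $\mathbb G_m\times B$. Over the henselization of $\mathbb A^1_F$ at a point of $x(Z)$, the scheme $Z$ splits into a section and a part on which $t-x$ is a unit. The section contributes zero, by the assumption on $g$. The other part contributes an unramified element.

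Hence $s\in M(\mathbb A^1_F)=M(F)$, and $g[Z,u,b]=s(0)=s(1)=0$.

### 5.4 Surjectivity of (5.1)

Fix $\mu\in M_{-1}(B)$, and write its values as $\mu(u,b)$.

*A class for each family.* For a family $(Z,x,b)$ over a smooth $U$, with target $\mathbb A^1\times B$, we construct
$$c(Z)\in H^1_{x(Z)}(\mathbb A^1_U,M),$$
compatibly with base change. For simple families, put $c(Z)=\langle b^*\mu\rangle$. By Lemmas 5.2 and 5.3, this class extends to the universal family over $\mathcal H_d$. In general, choose a basis locally and pull back.

By (F1), a class in this group is determined by its restriction over the generic points of $U$. So identities can be tested at the generic points of a smooth parameter space. Testing on $GL_d\times\mathcal H_d$ shows that $c$ is independent of the basis, and hence the local classes glue. The same method gives three properties.

**(a)** *The class $c$ is additive for disjoint unions.* Over $\mathcal H_d\times\mathcal H_{d'}$, the union is generically simple.

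**(b)** *If $b$ factors through $U$, then $c(Z)=\partial\mu(\operatorname{Nm}_{Z/U}(t-x),b)$.* Test on the product of $B$ with the space $\mathcal H_d$ for the target $\mathbb A^1$. For a simple family, the norm is an equation of $x(Z)$.

**(c)** *If $Z'=\operatorname{Spec}\mathcal O_Z[y]/(p)$ with $p$ monic of degree $m\geq1$, then $c(Z')=m\,c(Z)$.* Treat the coefficients of $p$ as a map $Z\to\mathbb A^m$. By Lemma 5.3 and (a), we may assume that $Z=\operatorname{Spec}L$ is simple over a field $F$. The map $\mathbb A^1_L\to\mathbb A^1_F$ induces an isomorphism on local cohomology at the diagonal point over $x(Z)$. Base change and (a) therefore reduce us to $L=F$. Now apply (b) and the identity $\mu((t-x)^m,b)=m\,\mu(t-x,b)$.

Suppose now that the target is $\Gamma\times B$. The map
$$H^1(\mathbb A^1_U,M)\to H^1(\mathbb A^1_U\setminus x(Z),M)$$
is injective, as restriction to the zero section shows. So $c(Z)=\partial s$ for some $s\in M(\mathbb A^1_U\setminus x(Z))$, unique up to $M(U)$. Put
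$$r(Z)=s(0)-s(1)\in M(U).$$
This is compatible with base change and satisfies (a) and (c). In degree one,
$$r(x,b)=\mu(-x,b)-\mu(1-x,b)=\mu(u,b).\tag{5.2}$$

*Passing to cycles.* For a field $F$, define $r_F:\operatorname{Cor}(F,\Gamma\times B)\to M(F)$ by applying $r$ to closed points. We claim that
$$r(Z)=r_F([Z])\tag{5.3}$$
whenever the local rings of $Z$ have principal maximal ideals.

If $Z$ is the spectrum of a field, apply (c) to a tower of simple extensions. In general, we may assume that $Z=\operatorname{Spec}R$ is local of length $l$, with maximal ideal $\mathfrak m$ and residue field $L$. The extended Rees algebra
$$\bigoplus_{i\in\mathbb Z}\mathfrak m^i\lambda^{-i}\subset R[\lambda^{\pm1}]$$
is finite free over $F[\lambda]$. It defines a family over $\mathbb A^1_F$, mapping to $Z$. Its fibre at $1$ is $Z$. Its fibre at $0$ is $\operatorname{Spec}L[y]/(y^l)$, which maps to $Z$ through $\operatorname{Spec}L$. Homotopy invariance and (c) give $r(Z)=l\,r(\operatorname{Spec}L)$. This proves (5.3).

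Formula (5.3) shows that the maps $r_F$ commute with simple extensions $F'/F$, because $L\otimes_FF'$ is a quotient or a localization of $L[y]$. So they commute with all field extensions.

They also respect DVRs and specialization. The normalization of a prime correspondence over a DVR is finite, flat and regular, so it is a family. Its closed fibre has principal maximal ideals, so (5.3) applies to that fibre.

By the remark after (F5), the maps $r_F$ define a morphism $\operatorname{Cor}(-,\Gamma\times B)\to M$. Since $M$ is a homotopy invariant sheaf, it factors through a map $r:h_0(\Gamma\times B)\to M$.

Let $q:\mathbf H_0(\Gamma\times B)\to A_B$ be induced by $u$. Mayer–Vietoris for the cover of the $u$-line by the complements of $0$ and of $1$ gives
$$\mathbf H_0(\Gamma\times B)\cong\mathbf H_0(B)\oplus A_B\oplus A_B,$$
with $q$ one of the projections. So $q$ has a section $j$. By (5.2), $r$ restricts to $\mu\circ q$ on $\mathbf H_0(\Gamma\times B)$. Hence $r\circ j^{\rm tr}:A_B^{\rm tr}\to M$ restricts to $\mu$. This proves Theorem 5.1. ∎

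## 6. Proof of Theorem B

### Part (1)

Put $N=\mathbf H_1(Y,X)$ and $D=Y\setminus X$. Choose closed subsets $D\supset D'\supset D''$, with $\operatorname{codim}D'\ge2$ and $\operatorname{codim}D''\ge3$. Arrange that $B=D\setminus D'$ and $B'=D'\setminus D''$ are smooth and affine, of pure codimensions one and two, with trivial normal bundles. Either may be empty.

By (F1) and (F2), there is an exact sequence
$$\mathbf H_2(Y,Y\setminus D')\to A_B\to N\to0.$$
Its first term is a quotient of $\mathbf H_0(\mathbb G_m^{\wedge2}\wedge B'_+)$, which is a summand of $A_{\mathbb G_m\times B'}$. So $N$ is the cokernel of a map $A_{\mathbb G_m\times B'}\to A_B$. Theorem 5.1 and right exactness give
$$N^{\rm or}\cong N^{\rm tr}.$$

Let $\mathbf Q$ be the relative Suslin complex of sheaves. It is $\mathbb A^1$-local and has stalk $Q_K$ at $K$. It represents $H^*(Y,X;-)$ on homotopy invariant sheaves with transfers [MVW, Lectures 13–14]. Hence $H_0\mathbf Q=0$ and $H_1\mathbf Q=N^{\rm tr}$.

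Let $\mathbf E$ be the homotopy fibre of $\mathbf C(Y)\to\mathbf Q$. We obtain an exact sequence
$$\mathbf H_1(Y)\xrightarrow{\tau}N^{\rm or}\to H_0\mathbf E\to\mathbb Z[\pi_0^b(Y)]\to0.\tag{6.1}$$
Comparison with the sequence of the pair $(Y,X)$ shows that $H_0\mathbf E=\mathbf H_0(X)/\operatorname{im}J(N)$. The cokernel of $N\to\mathbf H_0(X)$ is birational, so this map is surjective on contractions. By §3,
$$H_0\mathbf E=\mathbf H_0(X)^{\rm or}.$$

The natural map from $\Sigma_K$ to the stalk of $\mathbf C(Y)$ induces a map from the exact sequence
$$H_1(\Sigma_K)\to H_1(Q_K)\to H_1\operatorname{Cone}(\Sigma_K\to Q_K)\to\mathbb Z[Y(K)/R]\to0$$
to the stalk of (6.1). It is the identity on the second and fourth terms. So it remains to prove that
$$\tau(\mathbf H_1(Y)(K))=\operatorname{im}H_1(\Sigma_K)+\sum_{L,f}f_*L^\times.\tag{6.2}$$

For smooth affine $U$, the sheaf $A_U$ is the reduced summand of $\mathbf H_1(\mathbb P^1\times U)$. So each $f:\mathbb P^1\times U\to Y$ induces a map
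$$A_U\to\mathbf H_1(Y)\to N^{\rm or}.$$
Let $I\subset\operatorname{im}\tau$ be the sum of the images of these maps.

By Theorem 5.1, $A_U\to A_U^{\rm tr}$ is surjective. The group $A_U^{\rm tr}(K)$ is generated by the classes of points $(u,b)\in L^\times\times U(L)$, with $L/K$ finite. Such a class maps to $(f_b)_*(u)$. Conversely, every $\mathbb P^1_L\to Y$ spreads out over a smooth affine model of $L$. Therefore
$$I(K)=\sum_{L,f}f_*L^\times.$$

The map $\mathbf C(Y)\to\mathbf Q\to(N^{\rm or}/I)[1]$ defines a torsor on $Y$. By (F2) and the definition of $I$, this torsor is trivial along every $\mathbb P^1_F\to Y$. Proposition 4.1 now gives (6.2). ∎

### Part (3)

Put $J=J(\mathbf H_0(X))$. By [Mo2, Theorem 3.37], a pointed map from $\mathbb G_m$ to a strictly $\mathbb A^1$-invariant sheaf factors through a homomorphism from $\mathbf K_1^{MW}$. There,
$$[uv]-[u]-[v]=\eta[u][v].$$
Since $K_{-1}^{MW}(k)$ is the Witt group, generated as a module by $\eta$, we have $e\eta=0$. Thus $e$ kills every map defining $J$, and so $eJ=0$. ∎

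### Part (2)

Let $k$ be algebraically closed, so that $2J=0$. Let $\hat\Delta^n$ be the semilocalization of $\Delta^n_k$ at its vertices. Levine's theorem [Le; KL, §1.6] states that the zeroth slice of a motivic $S^1$-spectrum $E$ satisfies
$$(s_0E)(k)\simeq|E(\hat\Delta^\bullet)|.$$

Apply this to the Eilenberg–Mac Lane spectrum of $J$. By construction, $J$ is a quotient of a sum of sheaves $A_U$. So $J\to s_0J$ is zero on $\pi_0$. Together with (F1), this shows that every element of $J(k)$ has the form $s(0)-s(1)$ with $s\in J(\hat\Delta^1)$.

All closed points of $\mathbb A^1_k$ are rational. Subtracting residues and using homotopy invariance gives
$$s(t)=\text{constant}+\sum_{a\ne0,1}\nu_a(t-a),\qquad\nu_a\in J_{-1}(k).$$
So $J(k)$ is generated by homomorphic images of the divisible group $K_1^{MW}(k)=k^\times$. Since $J(k)$ is also killed by $2$, it is zero. ∎

### Two consequences

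**Open curves.** Let $Y$ be a geometrically connected smooth projective curve of positive genus, and let $X=Y\setminus D$ with $D$ finite and reduced. All rational curves in $Y$ are constant, so the leftmost map in the sequence of Theorem B vanishes. By purity, $H_1(Q_K)=\mathcal O(D_K)^\times$. We obtain
$$0\to\mathcal O(D_K)^\times\to\mathbf H_0(X)^{\rm or}(K)\to\mathbb Z[Y(K)]\to0.$$
In particular, a complex curve of positive genus with $n$ punctures has
$$\mathbf H_0(X)(\mathbb C)\cong(\mathbb C^\times)^n\oplus\mathbb Z[Y(\mathbb C)].$$

**Finite fields.** If $k$ is finite, then $H_1(Q_k)$ is a quotient of $A_B^{\rm tr}(k)$. That group is generated by images of finite groups $L^\times$, so it is torsion. Theorem B therefore gives
$$\dim_{\mathbb Q}\mathbf H_0(X;\mathbb Q)(k)=\#(Y(k)/R)$$
for every dense open $X\subset Y$. Over finite fields, this extends [Sh, Theorem 2] to open varieties.
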